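\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Necessary and sufficient conditions for the Bernstein--von Mises
theorem in regression with increasing number of regressors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the posterior distribution is asymptotically normal, in
total variation, in linear regression with a growing number of regressors. For
Gaussian errors and an arbitrary prior, the approximation error is evaluated up
to universal constants. When the posterior is log-concave, the theorem holds if
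and only if the prior density is asymptotically constant in probability under
one explicit normal law; no condition on dimension, prior mass or smoothness is
needed. We also find the optimal form of the conditions of Bontemps (2011). For
smooth non-Gaussian errors exactly one further condition appears, whatever the
prior: the sum of the squared leverages must tend to zero. Applications are
given to the Gaussian sequence model and to regression on splines.
\end{abstract}

\section{Introduction}

A credible set can be read as a confidence set when the posterior distribution
is close to a normal law, centered at an efficient estimator and having the
inverse Fisher information as covariance. Results of this kind are called
Bernstein--von Mises theorems. In a fixed regular parametric model, a prior
density that is continuous and positive at the true value is enough
\citep[Chapter 10]{vdV}. In infinite dimension the conclusion may fail
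\citep{Freedman}, although it can be recovered in weaker topologies
\citep{CN}. Linear regression with $k_n$ regressors and $n$ observations lies
between these two situations.

For Gaussian errors, \citet{Bontemps} proved two theorems, neither of which
contains the other. The first concerns isotropic normal priors. The second
concerns priors whose density is uniformly almost constant, and not too small,
on an ellipsoid of squared radius much larger than $k_n\ln k_n$. \citet{YK}
gave a nonasymptotic bound of the second type, with squared radius of order
$k_n\ln n$, and also treated an unknown variance. Necessary and sufficient
conditions are known for normal priors, for which the posterior is explicit
\citep{Johnstone,Leahu}.

For non-Gaussian errors, the conditions of \citet{Ghosal} require
$k_n^4\ln k_n=o(n)$, and the general theory of \citet{Spokoiny} and \citet{PS}
requires $k_n^3=o(n)$. The order $k_n^2=o(n)$ was reached for the Laplace
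approximation by \citet{KGB}, and for the Bernstein--von Mises theorem in
canonical generalized linear models and for multinomial data by \citet{KatB}.
The latter paper discusses the obstacles to proving that this order is
necessary. For the Laplace approximation, \citet{KatA} proved a matching lower
bound in logistic regression with Gaussian design.

The present paper replaces sufficient conditions by a characterization. With
Gaussian errors, we bound the total variation error above and below, for every
prior, design and sample size, by the sum of a flatness term and a term
measuring the peaks of the prior (Theorem~\ref{thm:all}). The peak term can be
deleted whenever the posterior is log-concave (Theorem~\ref{thm:lc}). That
convexity can replace regularity assumptions in fixed dimension was shown by
\citet{Brunel}; here it is used through an inequality whose constants do not
depend on the dimension. We then find exactly which radii and prior masses are
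admissible in the second theorem of Bontemps (Theorem~\ref{thm:ball}).

Finally, for every smooth non-Gaussian error density, we show that the error
has one more term, the square root of the sum of the squared leverages
(Theorem~\ref{thm:ng}). Thus $k_n^2=o(n)$ is necessary for every prior and every
design, and it suffices for balanced designs and flat priors. The error
distribution, including its scale, is supposed known throughout.

Section~\ref{sec:frame} sets up the notation. The theorems for Gaussian errors
are stated in Section~\ref{sec:gauss}, and the theorem for other errors in
Section~\ref{sec:ng}. Section~\ref{sec:app} contains the applications and
Section~\ref{sec:proofs} the proofs of the theorems.

\section{Framework}\label{sec:frame}

We observe $Y=F_0+\varepsilon$ in $\R^n$, where
$\varepsilon\sim\cN(0,\sigma^2I_n)$. The model for the mean is $\Phi\theta$,
$\theta\in\R^k$, where $\Phi$ is an $n\times k$ matrix of rank $k\le n$. All
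these objects, and the prior, may depend on $n$. The vector $F_0$ need not
belong to the model. Put
\[
\theta_0=(\Phi^T\Phi)^{-1}\Phi^TF_0,\qquad
\theta_Y=(\Phi^T\Phi)^{-1}\Phi^TY,\qquad
S=\sigma^2(\Phi^T\Phi)^{-1},
\]
and let $\Sigma=\Phi(\Phi^T\Phi)^{-1}\Phi^T$. We write $\ell_Y$ for the
likelihood, normalized to be a probability density in $\theta$. Here it is the
density of $\cN(\theta_Y,S)$.

The prior $W$ is any Borel measure on $\R^k$, possibly improper, such that
$0<\int\ell_Y\,dW<\infty$ almost surely. Let $w$ be the density of its
absolutely continuous part. We set $w=+\infty$ on a Lebesgue-null set carrying
the singular part. With $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$, the quantity under
study is
\[
\Delta=E\bigl\|W(d\theta\mid Y)-\cN(\theta_Y,S)\bigr\|_{\TV},
\]
and we say that the Bernstein--von Mises theorem holds if $\Delta\to0$.

Values of the prior density are compared through the metric on $[0,\infty)$
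\[
\sd(a,b)=\frac{|a-b|}{\max(a,b)},\qquad \sd(0,0)=0.
\]
For positive $a,b$ it equals $1-e^{-|\ln(a/b)|}$, so it lies between one half
of $\min(1,|\ln(a/b)|)$ and this minimum. A draw from $\cN(\theta_Y,S)$ has,
unconditionally, the law of
\[
T\sim\cN(\theta_0,2S).
\]
For a level $c>0$, define the \emph{flatness term} and the \emph{peak term}
\[
\delta(c)=E\,\sd(w(T),c),\qquad
\eta(c)=E\min\Bigl\{1,\ \frac1c\int_{\{w>2c\}}\ell_Y\,dW\Bigr\},
\]
and let
\[
\delta_*=\inf_{c>0}\delta(c),\qquad \Psi=\inf_{c>0}\{\delta(c)+\eta(c)\}.
\]
We call the prior \emph{flat} if $\delta_*\to0$. This means that
$w(T)/c_n\to1$ in probability for some constants $c_n>0$.

The Euclidean norm is $|\cdot|$ and the Frobenius norm is $\|\cdot\|_F$. We
write $a\asymp b$ when $a/b$ is bounded above and below by positive constants.
These constants never depend on $n$ or $k$.

\section{Bernstein--von Mises theorems with Gaussian errors}\label{sec:gauss}

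\subsection{With arbitrary priors}

\begin{theorem}\label{thm:all}
For every $n$, $\Phi$, $\sigma$, $F_0$ and every prior,
\[
\Psi/53\le\Delta\le2\Psi .
\]
In particular, the Bernstein--von Mises theorem holds if and only if there are
constants $c_n>0$ such that, in probability,
\[
\frac{w(T)}{c_n}\to1\qquad\text{and}\qquad
\frac1{c_n}\int_{\{w>2c_n\}}\ell_Y\,dW\to0 .
\]
\end{theorem}

The level $c_n$ is deterministic, and it need not be close to $w(\theta_0)$.
Flatness is required in probability only. In high dimension this is much weaker
than uniform flatness on an ellipsoid: a linear function of $\theta$ oscillates
on the ellipsoid by at least order $\sqrt k$ times its standard deviation.

The peak term vanishes if $w\le 2c$. Since $E\ell_Y$ is the density
$\varphi_T$ of $T$, we always have
$\eta(c)\le c^{-1}\int_{\{w>2c\}}\varphi_T\,dW$. The next two subsections give
finer ways to handle it.

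\subsection{With log-concave posteriors}

The posterior is log-concave when $W$ has a density such that
\begin{equation}\label{eq:semi}
\theta\mapsto\ln w(\theta)-\tfrac12\theta^TS^{-1}\theta\quad\text{is concave,
with values in }[-\infty,\infty).
\end{equation}
This covers all log-concave priors, including nonsmooth and constrained ones.
It also covers heavy-tailed priors, such as products of a fixed Student
density, as soon as the smallest eigenvalue of $S^{-1}$ is large enough.

\begin{theorem}\label{thm:lc}
There is a universal constant $C$ such that, under \eqref{eq:semi},
\[
\delta_*/53\le\Delta\le C\delta_* .
\]
In particular, the Bernstein--von Mises theorem holds if and only if the prior
is flat.
\end{theorem}

The factor $\frac12$ in \eqref{eq:semi} cannot be increased. Take $k=1$, $S=1$,
$\theta_0=0$, $\kappa>1$ and
\[
w(\theta)\propto\exp\{\kappa(\theta-n)_+^2/2\}\,\one_{[-n,n^2]}(\theta).
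\]
Then $\ln w-\kappa\theta^2/2$ is concave and the prior is flat. But the
posterior odds of $[n^2-1,n^2]$ against $[-n,n]$ tend to infinity in
probability, so $\Delta\to1$. This example also shows that the peak term cannot
be omitted from Theorem~\ref{thm:all}.

Theorem~\ref{thm:lc} rests on the following deterministic inequality, which
applies to any normal approximation of a log-concave law.

\begin{prop}\label{prop:lc}
Let $P$ have a log-concave probability density $p$ on $\R^k$, and let $Q$ be a
normal law with density $q$. Then, with a universal constant $C$,
\[
\frac12\inf_{c>0}\int\sd\Bigl(\frac pq,c\Bigr)dQ\le\|P-Q\|_{\TV}
\le C\inf_{c>0}\int\sd\Bigl(\frac pq,c\Bigr)dQ .
\]
In particular, $\|P-Q\|_{\TV}\le C\{\Var_Q\ln(p/q)\}^{1/2}$ when this variance
is defined.
\end{prop}

The right-hand side involves neither the normalizing constant of $p$ nor any
integral under $P$. The variance of $\ln(p/q)$ was proposed by \citet{Dehaene}
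as a computable measure of the accuracy of the Laplace approximation. The point
of Proposition~\ref{prop:lc} is that log-concavity is the only assumption. We
have not tried to optimize $C$.

\subsection{With priors that are flat on an ellipsoid}

Let $W$ be a probability measure with density $w$, let
$\mathcal E_n=\{\theta:|S^{-1/2}(\theta-\theta_0)|^2\le M_n\}$, and suppose that
\begin{equation}\label{eq:unif}
\sup_{\theta,\theta'\in\mathcal E_n}\frac{w(\theta)}{w(\theta')}\to1 .
\end{equation}
The height of the prior is measured by
$L_n=-\ln\{w(\theta_0)\sqrt{\det S}\}$. We ask for which triples
$(k_n,M_n,L_n)$ assumption \eqref{eq:unif} implies $\Delta\to0$. With $U$
uniform on the unit sphere of $\R^k$, put
\[
K_k(r,s)=(2\pi)^{-k/2}e^{-(r^2+s^2)/2}\,Ee^{rsU_1},
\]
and let $\chi_k$ be the norm of a standard normal vector of $\R^k$. The answer
is the condition
\begin{equation}\label{eq:sharp}
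\sqrt{M_n}-\sqrt{2k_n}\to\infty\qquad\text{and}\qquad
e^{L_n}K_{k_n}\bigl(\sqrt{M_n},\chi_{k_n}\bigr)\to0\ \text{ in probability.}
\end{equation}

\begin{theorem}\label{thm:ball}
\textup{(i)} If \eqref{eq:unif} and \eqref{eq:sharp} hold, then $\Delta\to0$.

\textup{(ii)} Let $(k_n,M_n,L_n)$ violate \eqref{eq:sharp}. Suppose that
$e^{-L_n}v_n\le1$, where $v_n$ is the volume of a ball of radius $\sqrt{M_n}$
in $\R^{k_n}$. Then there are probability densities, constant on $\mathcal E_n$
and with these values of $L_n$, for which $\Delta\not\to0$.
\end{theorem}

The restriction in (ii) only says that the mass given to $\mathcal E_n$ is at
most one.

\subsubsection*{Comparison with Bontemps's conditions}
Theorem 2 of \citet{Bontemps} assumes \eqref{eq:unif}, $k_n\ln k_n=o(M_n)$ and
$L_n^+=o(M_n)$, with $M_n\to\infty$. Since $1\le Ee^{rsU_1}\le e^{rs}$,
\begin{equation}\label{eq:K}
(2\pi)^{-k/2}e^{-(r^2+s^2)/2}\le K_k(r,s)\le e^{-(r-s)^2/2}.
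\end{equation}
As $\chi_k-\sqrt k$ is bounded in probability, \eqref{eq:sharp} holds whenever
\[
\sqrt{M_n}-\max\Bigl\{\sqrt{2k_n},\ \sqrt{k_n}+\sqrt{2L_n^+}\Bigr\}\to\infty .
\]
So the logarithm is not needed, and $M_n$ may be of order $k_n$ when
$L_n=O(k_n)$. If $k_n=o(M_n)$, then \eqref{eq:K} gives
$\ln K_{k_n}(\sqrt{M_n},\chi_{k_n})=-M_n(\frac12+o_P(1))$. In that case
$L_n^+=o(M_n)$ can be weakened to $\limsup L_n/M_n<\frac12$, and the constant
$\frac12$ is optimal.

\section{Bernstein--von Mises theorem with non-Gaussian errors}\label{sec:ng}

Let now $Y=\Phi\theta_0+\varepsilon$, where the $\varepsilon_i$ are independent
with a fixed known density $g=e^{-\rho}$. We assume that
\begin{equation}\label{eq:g}
\rho\in C^4(\R),\qquad \rho'',\ \rho''',\ \rho''''\text{ are bounded},\qquad
E\varepsilon_1^4<\infty .
\end{equation}
Examples are the logistic density, Student densities with more than four
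degrees of freedom, and finite location mixtures of normal densities. Put
$\psi=\rho'$, acting on vectors coordinatewise, and
\[
S=\bigl(E\psi(\varepsilon_1)^2\,\Phi^T\Phi\bigr)^{-1},\qquad
\theta_Y=\theta_0+S\Phi^T\psi(\varepsilon).
\]
This is the usual centering by the score, and it agrees with the previous
notation when $g$ is a centered normal density. The normalized likelihood is now
$\ell_Y(\theta)\propto\prod_ig(Y_i-(\Phi\theta)_i)$. The definitions of
$\Delta$, $T$, $\delta_*$ and $\Psi$ are unchanged. The design enters through
the leverages:
\[
h_i=\Sigma_{ii},\qquad \cH=\sum_{i=1}^nh_i^2 .
\]

\begin{theorem}\label{thm:ng}
Let $g$ satisfy \eqref{eq:g} and not be a normal density. For every $n$, $\Phi$,
$\theta_0$ and every prior,
\[
\Delta\asymp\min\bigl\{1,\ \sqrt{\cH}+\Psi\bigr\},
\]
with constants depending only on $g$. If the posterior is almost surely
log-concave, $\Psi$ may be replaced by $\delta_*$.
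\end{theorem}

The proof gives two complements. First, the upper bounds remain true if
$\theta_Y$ is replaced by the one-step estimator
\begin{equation}\label{eq:onestep}
\hat\theta=\tilde\theta+S\Phi^T\psi(Y-\Phi\tilde\theta),\qquad
\tilde\theta=(\Phi^T\Phi)^{-1}\Phi^T(Y-E\varepsilon).
\end{equation}
Second, for the Lebesgue prior, which has $\Psi=0$, the lower bound remains true
for every data-dependent centering. For general priors we prove the lower bound
for the centering $\theta_Y$ only.

\subsubsection*{Comparison with Ghosal's conditions}
\citet{Ghosal} requires $k^3\ln k\,\max_ih_i\to0$. Since $\sum_ih_i=k$,
\[
k^2/n\le\cH\le k\max_ih_i .
\]
Hence, for this model, $k^2=o(n)$ is necessary whatever the prior and the
design. For designs with $\max_ih_i=O(k/n)$ and priors with $\Psi=O(k/\sqrt n)$,
the error is of exact order $\min(1,k/\sqrt n)$. Among the densities satisfying
\eqref{eq:g}, the normal ones are therefore the only ones that allow $k$ to
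reach the order $\sqrt n$. The upper bound needs no concavity of the
log-likelihood.

\section{Applications}\label{sec:app}

We return to Gaussian errors. The following lemma turns $\delta_*$ into a
standard deviation.

\begin{lem}\label{lem:PZ}
Let $V$ be a real random variable with variance $s^2>0$ and
$E(V-EV)^4\le\kappa s^4$. Then $P(|V-a|\ge s/2)\ge1/(32\kappa)$ for all
$a\in\R$. If $V=\ln w(T)$, then $\delta_*\asymp\min(1,s)$, with constants
depending only on $\kappa$.
\end{lem}

\begin{proof}
We have $E(V-a)^4\le8\kappa\{E(V-a)^2\}^2$ and $E(V-a)^2\ge s^2$. The
Paley--Zygmund inequality gives the first claim, and hence the lower bound on
$\delta_*$. For the upper bound take $\ln c=EV$.
\end{proof}

By hypercontractivity, polynomials of degree at most two in a normal vector
satisfy the hypothesis with $\kappa=81$ \citep[Chapter 5]{Janson}.

\subsection{Normal priors and regression on splines}

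\begin{prop}\label{prop:normal}
If $W=\cN(\mu,\Lambda)$ with $\Lambda$ invertible, then, with universal
constants,
\[
\Delta\asymp\min\bigl\{1,\ |S^{1/2}\Lambda^{-1}(\theta_0-\mu)|
+\|S^{1/2}\Lambda^{-1}S^{1/2}\|_F\bigr\}.
\]
\end{prop}

\begin{proof}
The variance of $\ln w(T)$ is twice the sum of the squares of the two norms.
Apply Theorem~\ref{thm:lc} and Lemma~\ref{lem:PZ}.
\end{proof}

For $\mu=0$ and $\Lambda=\tau^2(\Phi^T\Phi)^{-1}$, the sum of the two norms is
$(\sigma|\Phi\theta_0|+\sigma^2\sqrt k)/\tau^2$. This recovers Theorem 1 of
\citet{Bontemps} and its converse, known in the sequence model from
\citet{Johnstone}.

In the spline regression of \citet[Section 5.3]{Bontemps}, $\sigma$ is fixed,
the eigenvalues of $\Phi^T\Phi$ are of order $n/k$, and $W=\cN(0,I_k)$. Suppose
that $|\Phi\theta_0|^2\asymp n$. Then $|\theta_0|^2\asymp k$, and
Proposition~\ref{prop:normal} gives $\Delta\asymp\min(1,k/\sqrt n)$. With the
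minimax choice $k\asymp n^{1/(1+2\alpha)}$ for regularity $\alpha$, the theorem
holds if and only if $\alpha>1/2$. Proposition 7 of that paper requires
$\alpha>1$.

\subsection{The Gaussian sequence model}

Here $S=I_k/n$ and $k\le n$.

\begin{prop}\label{prop:seq}
Let $w(\theta)=\prod_{j\le k}p(\theta_j)$.

\textup{(i)} If $p(x)=\frac\lambda2e^{-\lambda|x|}$, then
$\Delta\asymp\min(1,\lambda\sqrt{k/n})$, with constants depending neither on
$\lambda$ nor on $\theta_0$.

\textup{(ii)} If $p$ is a fixed positive $C^2$ density with $(\ln p)''$ bounded,
then $\Delta\to0$ if and only if $\sum_{j\le k}(p'/p)(\theta_{0,j})^2=o(n)$.
\end{prop}

\begin{proof}
Condition \eqref{eq:semi} holds in (i), and in (ii) for large $n$.

(i) For $\xi$ standard normal, the variance of $|a+\xi|$ is bounded away from
zero and its fourth central moment is bounded, uniformly in $a$. So $\ln w(T)$,
a sum of independent terms, satisfies the hypothesis of Lemma~\ref{lem:PZ} with
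$s\asymp\lambda\sqrt{k/n}$.

(ii) By Taylor's formula, $\ln w(T)$ is the sum of a normal variable with
variance $\frac2n\sum_j(p'/p)(\theta_{0,j})^2$ and of $k$ independent
remainders, each with variance $O(n^{-2})$. The sum of the remainders has
variance $O(k/n^2)=o(1)$. So the prior is flat if and only if the variance of
the normal variable tends to zero.
\end{proof}

For a fixed Laplace prior, $\ln w$ oscillates on $\mathcal E_n$ by order
$\sqrt{kM_n/n}$, while $L_n$ is at least of order $k\ln n$. The conditions of
\citet{Bontemps} therefore require $k^2\ln n=o(n)$, whereas the exact condition
is $k=o(n)$. For a Cauchy or Student prior and bounded $|\theta_0|$, part (ii)
gives the theorem for all $k\le n$.

\section{Proofs}\label{sec:proofs}

We use the coordinates $t=S^{-1/2}(\theta-\theta_0)$, which leave $\Delta$,
$\delta_*$ and $\Psi$ unchanged. The prior, its density and the normalized
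likelihood in these coordinates are denoted by $W$, $w$ and $\ell$, and the
posterior by $\pi$. We write $\gamma_a$ for $\cN(a,I_k)$ and for its density,
and $\gamma=\gamma_0$. The letters $Z,Z_0,Z_1,Z_2$ denote standard normal
vectors, independent of each other and of the data. Thus $T\sim\cN(0,2I_k)$.
With Gaussian errors, $\ell=\gamma_X$, where
$X=S^{-1/2}(\theta_Y-\theta_0)\sim\gamma$.

Three elementary facts are used repeatedly. If $P,Q$ are probability measures
and $p$ is the $Q$-density of the absolutely continuous part of $P$, then
\begin{equation}\label{eq:E1}
\int\sd(p,1)\,dQ\le\int|p-1|\,dQ\le2\|P-Q\|_{\TV}.
\end{equation}
If $\nu$ is a finite nonzero measure, then
\begin{equation}\label{eq:E2}
\|\nu/\nu(\R^k)-Q\|_{\TV}\le|\nu-Q|(\R^k).
\end{equation}
Finally, for $c>0$,
\begin{equation}\label{eq:E3}
|a/c-1|\le2\sd(a,c)\ \text{ if }a\le2c,\qquad 1\le2\sd(a,c)\ \text{ if }a>2c .
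\end{equation}

\subsection{Proof of Theorem \ref{thm:all}}

The normalizing constant of the posterior depends on the data. The next lemma
will allow us to replace it by a deterministic level. It is a form of the
maximal correlation inequality of \citet{Gebelein}.

\begin{lem}\label{lem:gap}
Let $T'$ be an independent copy of $T$. Then
\[
E\,\sd(w(T),w(T'))\le2\,E\,\sd\bigl(w(Z_0+Z_1),w(Z_0+Z_2)\bigr).
\]
\end{lem}

\begin{proof}
Define unit vectors of $L^2(\R)$ by $F(a)=a^{-1}\one_{[0,a^2]}$ for $a>0$ and
$F(0)=\one_{[-1,0]}$. Then $\langle F(a),F(b)\rangle=1-\sd(a,b)$. Expand
$G=F\circ w$ as $\sum_{j\ge0}G_j$, where $G_j$ is its Hermite component of
degree $j$ under the law of $T$. The vectors $Z_0+Z_1$ and $Z_0+Z_2$ have this
law and correlation $1/2$. By Mehler's formula,
\[
E\langle G(Z_0+Z_1),G(Z_0+Z_2)\rangle=\sum_j2^{-j}E\|G_j(T)\|^2
\le\|G_0\|^2+\tfrac12(1-\|G_0\|^2).
\]
Since $1-\|G_0\|^2=E\,\sd(w(T),w(T'))$, the lemma follows.
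\end{proof}

Theorem~\ref{thm:all} is the case $\beta=0$ of the following statement, which
will also serve for non-Gaussian errors.

\begin{prop}\label{prop:transfer}
Let the positive probability density $\ell$ and the vector $X$ be functions of
the data, with
\begin{equation}\label{eq:beta}
E\|\ell-\gamma_X\|_{\TV}\le\beta,\qquad
\|\mathrm{Law}(X)-\gamma\|_{\TV}\le\beta .
\end{equation}
Let $\pi=\ell W/m$, where $m=\int\ell\,dW$, and
$\Delta_X=E\|\pi-\gamma_X\|_{\TV}$. Then
\[
\Delta_X\le2\Psi+5\beta,\qquad \Psi\le53(\Delta_X+2\beta).
\]
\end{prop}

\begin{proof}
Put $\delta_Y(c)=\int\sd(w,c)\,\ell\,dt$ and
$\eta_Y(c)=c^{-1}\int_{\{w>2c\}}\ell\,dW$. By \eqref{eq:beta},
$|E\delta_Y(c)-\delta(c)|\le2\beta$.

Apply \eqref{eq:E2} to $\nu=\ell W/c$. On $\{w>2c\}$ the measure $\nu$ dominates
$\ell\,dt$, and on the complement we use \eqref{eq:E3}. This gives
$\|\pi-\ell\|_{\TV}\le\min\{1,2\delta_Y(c)+\eta_Y(c)\}$. Hence
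$\Delta_X\le2\delta(c)+\eta(c)+5\beta$, which proves the first inequality.

For the second one, let $D=\Delta_X+2\beta$. Since $\Psi\le2$, we may suppose
that $D\le1/9$. By \eqref{eq:E1},
\[
E\delta_Y(m)\le2E\|\pi-\ell\|_{\TV}\le2(\Delta_X+\beta).
\]
Given the data, draw $T_1,T_2$ independently from $\ell$. The triangle
inequality through $m$ gives $E\,\sd(w(T_1),w(T_2))\le4(\Delta_X+\beta)$. The
law of $(T_1,T_2)$ is within $3\beta$ of that of $(Z_0+Z_1,Z_0+Z_2)$. So
Lemma~\ref{lem:gap} yields
\[
E\,\sd(w(T),w(T'))\le8\Delta_X+14\beta\le8D .
\]
Since $\pi(w=0)=0$, we also have $P(w(T')=0)\le\Delta_X+\beta\le D$. Therefore
some positive value $c$ of $w(T')$ satisfies $\delta(c)\le8D/(1-D)\le9D$.

For this $c$, we have $E\delta_Y(c)\le10D$ and
$E\,\sd(m,c)\le E\delta_Y(m)+E\delta_Y(c)\le12D$. Moreover, by \eqref{eq:E3},
\[
\eta_Y(c)=\Bigl(\frac mc-1\Bigr)+\int_{\{w\le2c\}}\Bigl(1-\frac wc\Bigr)\ell\,dt
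+\int_{\{w>2c\}}\ell\,dt\le\Bigl|\frac mc-1\Bigr|+2\delta_Y(c),
\]
and $\min(1,|m/c-1|)\le2\sd(m,c)$. Thus $\eta(c)\le44D$ and $\Psi\le53D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lc}}

We first prove Proposition~\ref{prop:lc}, by reducing it to dimension one. Set
$\tau=1/200$ and $u_0=P(\xi>5)/8$, where $\xi$ is standard normal.

\begin{lem}\label{lem:1d}
Let $\mu$ be a probability measure on a bounded open interval, with a smooth
positive density $p$ such that $(\ln p)''\le-1$. Let $f$ take values in
$[-\infty,\infty)$, with $f(t)-t^2/2$ concave. If $\mu(|f|\ge\tau)<u\le u_0$,
then
\[
\int_{\{f>\tau\}}e^f\,d\mu\le563\,u .
\]
\end{lem}

\begin{proof}
For $0<v<1$, define $t_v$ by $\mu([t_v,\infty))=v$, and let $J(v)=p(t_v)$. We
recall two standard properties of this function \citep{Bobkov,BL}. First,
$dt_v/dv=-1/J$, so $J''=(\ln p)''(t_v)/J\le-1/J$ and $J$ is concave. Second,
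$J\ge J_0$, where $J_0$ is the corresponding function for the standard normal
law. Indeed, $J_0''=-1/J_0$ and $J_0$ vanishes at both ends. At a positive
maximum of $J_0-J$ we would have $-1/J_0\le-1/J$, which is impossible.
Consequently $\lambda(v)=J(v)/v$ satisfies
\[
\lambda(v)\ge\sqrt{2/\pi}\ \text{ for }v\le1/2,\qquad
\lambda(v)\ge5\ \text{ for }v\le8u_0 .
\]

Fix $v\in[8u,1/2]$ and write $\lambda=\lambda(v)$. The intervals $[v,9v/8]$ and
$[11v/8,3v/2]$ have length at least $u$. They therefore contain points $v_1$
and $v_0$, respectively, such that $|f|<\tau$ at $q_1=t_{v_1}$ and
$q_0=t_{v_0}$. By concavity and positivity, $J$ lies between $J(v)/2$ and
$3J(v)/2$ on $[v,3v/2]$. Hence
\[
q_1-q_0\ge\frac1{6\lambda},\qquad 0\le t_v-q_1\le\frac1{4\lambda},\qquad
t_v-q_0\le\frac1\lambda .
\]
For $t\ge q_1$, the concavity of $f(t)-t^2/2$ gives
\[
f(t)\le f(q_1)+\frac{f(q_1)-f(q_0)}{q_1-q_0}(t-q_1)+\frac12(t-q_0)(t-q_1).
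\]
Since $4\tau+1/(2\lambda^2)\le1$, it follows that, for $s\ge0$,
\begin{equation}\label{eq:extrap}
f(t_v+s)\le1+\Bigl(12\tau\lambda+\frac1\lambda\Bigr)s+\frac{s^2}2 .
\end{equation}
Taking $s=0$, and using symmetry, we get $f\le1$ on $[t_{1-8u},t_{8u}]$. This
interval contributes at most $e\,u$ to the integral.

For the right tail take $v=8u$. Then $\lambda\ge5$, and the coefficient of $s$
in \eqref{eq:extrap} is at most $\lambda/10$. The function
$h(s)=p(t_v+s)e^{s^2/2}$, extended by zero, is log-concave, and
$h(0)=\lambda v$. Let $s_0=5/\lambda\le1$. If $h(s_0)>h(0)/e$, then
$h\ge h(0)/e$ on $[0,s_0]$, and
\[
v\ge\int_0^{s_0}h(s)e^{-s^2/2}\,ds\ge5e^{-3/2}v>v .
\]
So $h(s_0)\le h(0)/e$, and by log-concavity $h(s)\le\lambda ve^{-\lambda s/5}$
for $s\ge s_0$. Splitting the integral at $s_0$ and using \eqref{eq:extrap},
\[
\int_{t_v}^\infty e^f\,d\mu\le e^2v+e\int_0^\infty\lambda ve^{-\lambda s/10}\,ds
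\le35v=280u .
\]
The left tail is bounded in the same way.
\end{proof}

We use the localization lemma of \citet{LS}, in the form stated by
\citet[Theorem 2.1]{KLS}. Let $G_1,G_2$ be lower semicontinuous integrable
functions on $\R^k$ with positive integrals. Then there are $a,b\in\R^k$ and an
affine function $l\colon[0,1]\to[0,\infty)$ such that
\[
\int_0^1G_j((1-s)a+sb)\,l(s)^{k-1}\,ds>0,\qquad j=1,2 .
\]

\begin{proof}[Proof of Proposition \ref{prop:lc}]
The lower bound is \eqref{eq:E1}. For the upper bound we may take $Q=\gamma$.
Changing $p$ on a null set, we may suppose that the convex set $\{p>0\}$ is
open; then $p$ is continuous on it. Fix $c>0$ and let $f=\ln\{p/(c\gamma)\}$, so
that $f(t)-|t|^2/2$ is concave. We claim that
\begin{equation}\label{eq:loc}
\gamma(|f|\ge\tau)<u\le u_0\quad\Longrightarrow\quad
\int_{\{f>\tau\}}e^f\,d\gamma\le563\,u .
\end{equation}
If this fails, the lower semicontinuous integrable functions
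\[
G_1=(\one_{\{|f|<\tau\}}-1+u)\gamma,\qquad
G_2=(e^f\one_{\{f>\tau\}}-563u)\gamma
\]
have positive integrals, and the localization lemma provides a segment. It is
not a point, because $G_1$ and $G_2$ are nowhere both positive. Parametrize it
by arc length, and let $\mu$ have density proportional to $l^{k-1}\gamma$ on its
interior. Then $\mu$ and the restriction of $f$ satisfy the hypotheses of
Lemma~\ref{lem:1d} but not its conclusion. This proves \eqref{eq:loc}.

Let $\delta=\int\sd(e^f,1)\,d\gamma$, so that $\gamma(|f|\ge\tau)\le400\delta$.
If $400\delta\ge u_0$, the bound is trivial for $C\ge400/u_0$. Otherwise let $u$
decrease to $400\delta$ in \eqref{eq:loc}. By \eqref{eq:E2} and \eqref{eq:E3},
\[
\|P-\gamma\|_{\TV}\le\int|e^f-1|\,d\gamma
\le2\delta+\int_{\{f>\ln2\}}e^f\,d\gamma\le(2+563\cdot400)\,\delta .\qedhere
\]
\end{proof}

Now suppose, in the setting of Proposition~\ref{prop:transfer}, that $\pi$ is
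almost surely log-concave. With $r=\ell/\gamma_X$, its density relative to
$\gamma_X$ is $wr/m$. Since $\sd(wr,c)\le\sd(w,c)+\sd(r,1)$,
Proposition~\ref{prop:lc} and \eqref{eq:E1} give
\[
\|\pi-\gamma_X\|_{\TV}\le
C\Bigl(\int\sd(w,c)\,d\gamma_X+2\|\ell-\gamma_X\|_{\TV}\Bigr).
\]
Taking expectations and then the infimum over $c$,
\begin{equation}\label{eq:lcbeta}
\Delta_X\le C(\delta_*+3\beta).
\end{equation}
With $\beta=0$ this is the upper bound of Theorem~\ref{thm:lc}. The lower bound
follows from Theorem~\ref{thm:all}, because $\delta_*\le\Psi$.

\subsection{Proof of Theorem \ref{thm:ball}}

Put $r=\sqrt{M_n}$, $K=K_{k_n}$ and $c=e^{-L_n}$, so that $c=w(0)$ in the
present coordinates. The variables $\chi_k-\sqrt k$ are bounded in probability,
and $\inf_kP(\chi_k>\sqrt k+a)>0$ for each $a$. So the first part of
\eqref{eq:sharp} is equivalent to $P(|T|>r)\to0$. It implies $P(|X|>r)\to0$.

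(i) By \eqref{eq:unif}, $\delta(c)\le o(1)+P(|T|>r)\to0$, and for large $n$ the
set $\{w>2c\}$ lies in $\{|t|>r\}$. Rotation invariance gives
$E[\gamma_X(t)\mid|X|]=K(|t|,|X|)$. Also, $K(\cdot,s)$ is nonincreasing on
$[s,\infty)$, since its logarithmic derivative at $x$ is at most $s-x$. As $W$
has total mass one, Jensen's inequality given $|X|$ yields
\[
\eta(c)\le P(|X|>r)+E\min\{1,K(r,|X|)/c\}\to0 .
\]
Theorem~\ref{thm:all} concludes.

(ii) Let $w=c$ on $\{|t|\le r\}$, and spread the remaining mass $p=1-cv_n$
uniformly on a shell $\mathcal S=\{r<|t|<r'\}$. Choose $r'$ so close to $r$ that
$P(T\in\mathcal S)\le1/n$, and that $K(x,s)\ge K(r,s)/2$ for $x\in[r,r']$ and
$s\le r$. We suppose that $\Delta\to0$ and deduce \eqref{eq:sharp}.

First, $P(|T|>r)\le P(w(T)=0)+1/n\le\Delta+1/n\to0$. Next,
$E\pi(\mathcal S)\le\Delta+1/n\to0$. When $|X|\le r$, the posterior odds of
$\mathcal S$ are at least $pK(r,|X|)/(2c)$. Hence $pK(r,|X|)/c\to0$ in
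probability. Finally, $EK(r,|X|)$ is the density of $T$ at a point of norm $r$,
so
\[
E\frac{(1-p)K(r,|X|)}c=v_n(4\pi)^{-k/2}e^{-r^2/4}
=\frac{(r^2/4)^{k/2}e^{-r^2/4}}{\Gamma(k/2+1)}\le P(2\chi_{k+2}^2>r^2)\to0 .
\]
Adding the two parts gives $K(r,|X|)/c\to0$ in probability.

\subsection{Proof of Theorem \ref{thm:ng}}

Constants $C,c_1,c_2,\ldots$ now depend only on $g$. Integrating the inequality
$\rho(x-s)\le\rho(x)-s\psi(x)+Cs^2$ shows that
$Ee^{s\psi(\varepsilon_1)}\le e^{Cs^2}$ for all real $s$. So
$\psi(\varepsilon_1)$ is centered and has moments of all orders. Integration by
parts gives $E\psi'(\varepsilon_1)=E\psi(\varepsilon_1)^2$. After rescaling the
observations and passing to the coordinates $t$, we may suppose that
\[
E\psi'(\varepsilon_1)=E\psi(\varepsilon_1)^2=1,\qquad \Phi^T\Phi=I_k,\qquad
Y=\varepsilon .
\]
Let $x_i\in\R^k$ be the rows of $\Phi$, so that $\Sigma_{ij}=x_i\cdot x_j$ and
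$\sum_j\Sigma_{ij}^2=h_i\le1$. The centering is
$X=\sum_i\psi(\varepsilon_i)x_i$. For all real numbers $v_i$,
\begin{equation}\label{eq:lev}
\Bigl|\sum_iv_ix_i\Bigr|^2\le\sum_iv_i^2,\qquad
\Bigl\|\sum_iv_ix_ix_i^T\Bigr\|_F^2=\sum_{i,j}v_iv_j\Sigma_{ij}^2
\le\sum_ih_iv_i^2 .
\end{equation}
We also use the following bound, obtained by expanding the fourth power. For
independent centered vectors $\zeta_i$ of a Euclidean space,
\begin{equation}\label{eq:four}
E\Bigl|\sum_i\zeta_i\Bigr|^4\le3\Bigl(\sum_iE|\zeta_i|^2\Bigr)^2+\sum_iE|\zeta_i|^4 .
\end{equation}

Since $\ell(t)\propto\prod_ig(\varepsilon_i-x_i\cdot t)$, drawing $t$ from
$\ell$ amounts to redrawing $\varepsilon$ given $(I_n-\Sigma)\varepsilon$.
Therefore
\begin{equation}\label{eq:resample}
\text{if $t\sim\ell$ given $\varepsilon$, then $\varepsilon-\Phi t$ has the same
law as $\varepsilon$.}
\end{equation}

\begin{lem}\label{lem:upper}
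Let $\hat t$ be the estimator \eqref{eq:onestep} in the coordinates $t$. Then
$E|\hat t-X|^2\le C\cH$, and \eqref{eq:beta} holds for $\hat t$ with
$\beta=C\sqrt{\cH}$.
\end{lem}

\begin{proof}
Let $\bar\varepsilon=\varepsilon-E\varepsilon$ and $s=\Sigma\bar\varepsilon$.
Then $\hat t=\Phi^T\bar\varepsilon+\Phi^T\psi(\varepsilon-s)$, and
\[
R(\varepsilon):=\hat t-X
=\sum_i\{\psi(\varepsilon_i-s_i)-\psi(\varepsilon_i)+s_i\}x_i
=\sum_{i,j}\Sigma_{ij}a_i\bar\varepsilon_jx_i+\sum_iO(s_i^2)x_i,
\]
where $a_i=1-\psi'(\varepsilon_i)$ is bounded and centered. By \eqref{eq:four},
$Es_i^4\le Ch_i^2$. So, by \eqref{eq:lev}, the last sum has second moment at
most $C\cH$. The same holds for the diagonal part
$\sum_ih_ia_i\bar\varepsilon_ix_i$ of the double sum. The off-diagonal terms
attached to distinct unordered pairs are orthogonal, so their sum has second
moment at most $C\sum_{i,j}h_i\Sigma_{ij}^2=C\cH$. Thus $E|R|^2\le C\cH$.

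We now use the logarithmic Sobolev inequality, which was applied to Laplace
approximations by \citet{KGB} and \citet{KatB}. Here \eqref{eq:resample} makes
any localization unnecessary. The Gaussian inequality of \citet{Gross} and
Pinsker's inequality give
\[
\|\ell-\gamma_{\hat t}\|_{\TV}^2\le
\frac14\int|\nabla\ln(\ell/\gamma_{\hat t})|^2\,\ell\,dt .
\]
We have $\nabla\ln\ell(t)=X(\varepsilon-\Phi t)$ and
$\nabla\ln\gamma_{\hat t}(t)=\hat t(\varepsilon)-t=\hat t(\varepsilon-\Phi t)$.
The gradient in the integral is therefore $-R(\varepsilon-\Phi t)$. By
\eqref{eq:resample}, $E\|\ell-\gamma_{\hat t}\|_{\TV}^2\le E|R|^2/4\le C\cH$.

Finally, $\hat t-t=\hat t(\varepsilon-\Phi t)$ has the law of $\hat t$ if
$t\sim\ell$, and has law $\gamma$ if $t\sim\gamma_{\hat t}$. Hence
$\|\mathrm{Law}(\hat t)-\gamma\|_{\TV}\le E\|\ell-\gamma_{\hat t}\|_{\TV}$.
\end{proof}

Since $\|\gamma_{\hat t}-\gamma_X\|_{\TV}\le|\hat t-X|$, Lemma~\ref{lem:upper},
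Proposition~\ref{prop:transfer} and \eqref{eq:lcbeta} give
\[
\Delta\le2\Psi+C\sqrt{\cH},\qquad \Psi\le C(\Delta+\sqrt{\cH}),
\]
and $\Delta\le C(\delta_*+\sqrt{\cH})$ for log-concave posteriors. The same
bounds hold with the centering $\hat t$. Theorem~\ref{thm:ng} now follows from
the next result.

\begin{prop}\label{prop:lower}
If $g$ is not normal, then $\Delta\ge c_1\min(1,\sqrt{\cH})$ for every prior.
For the Lebesgue prior this holds with any centering.
\end{prop}

\begin{proof}
The idea is to compare the posteriors of two data sets at the same points, so
that the prior cancels. Let $0<\omega\le1/2$, $b=\sqrt{1-\omega^2}$ and
$B=X+bZ$. Given $B$, let $\varepsilon'$ be an independent copy of
$\varepsilon$. Put
\[
A(t)=\sum_i\{\psi'(\varepsilon_i-x_i\cdot t)-1\}x_ix_i^T,\qquad A=A(B),
\]
and let $A'$ be the matrix $A$ computed from $(\varepsilon',B)$. No constant
below depends on $\omega$. By \eqref{eq:four}, $E(x_i\cdot B)^4\le Ch_i^2$.

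\emph{Step 1: $E\|A\|_F^4\le C\cH^2$.} The matrix $A(0)$ is a sum of independent
centered matrices with norms at most $Ch_i$. So $E\|A(0)\|_F^4\le C\cH^2$ by
\eqref{eq:four}. By \eqref{eq:lev},
$\|A-A(0)\|_F^2\le C\sum_ih_i(x_i\cdot B)^2$, and the right-hand side has $L^2$
norm at most $C\cH$.

\emph{Step 2: $E\|A-A'\|_F^2\ge c_2\cH$.} As $g$ is not normal, $\psi''$ does
not vanish identically. Choose a smooth compactly supported $\chi$ such that
$\chi\psi''\ge0$ everywhere and $\chi\psi''\ge1$ on a bounded interval
$\mathcal J$ of positive length. Put $e_i=\varepsilon_i-x_i\cdot B$ and
\[
N_i=\chi(e_i)\{\psi(\varepsilon_i)-\psi'(\varepsilon_i)\,x_i\cdot Z/b\}-\chi'(e_i),
\qquad N=\sum_iN_ix_ix_i^T .
\]
The joint density $q$ of $(\varepsilon,B)$ is proportional to
$\exp\{-\sum_i\rho(\varepsilon_i)-|B-X|^2/(2b^2)\}$. Writing $\partial_i$ for
the derivative in $\varepsilon_i$ at fixed $B$, we have
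$N_iq=-\partial_i\{\chi(e_i)q\}$. Integration by parts gives $E[N\mid B]=0$ and
\[
E\langle A,N\rangle=\sum_iE\bigl[\chi(e_i)\,\partial_i(x_i^TAx_i)\bigr]
=\sum_ih_i^2E(\chi\psi'')(e_i)\ge\sum_ih_i^2P(e_i\in\mathcal J).
\]
The last probabilities are bounded below by a positive constant. Indeed, if
$h_i\le h_*$ for a small enough constant $h_*$, this follows from
$E(e_i-\varepsilon_i)^2\le2h_*$ and $g>0$. If $h_i>h_*$, then $e_i$ is the sum
of $\varepsilon_i-x_i\cdot X$, which has bounded second moment, and of an
independent centered normal variable with variance in $[3h_*/4,1]$.

Since $A'$ and $N$ are independent given $B$, we have $E\langle A',N\rangle=0$.
Hence $E\langle A-A',N\rangle\ge c_3\cH$. On the other hand,
\[
N_i=(\chi\psi-\chi')(\varepsilon_i)+O(|x_i\cdot B|+|x_i\cdot Z|),
\]
and the first terms are independent, bounded and centered. With \eqref{eq:lev}
this gives $E\|N\|_F^2\le C\cH$. The Cauchy--Schwarz inequality completes
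Step~2.

By Steps 1 and 2 and the Paley--Zygmund inequality,
\begin{equation}\label{eq:AA}
P\bigl(\|A-A'\|_F\ge c_4\sqrt{\cH}\bigr)\ge c_4 .
\end{equation}

\emph{Step 3: a four-point test.} The logarithm of the density of the absolutely
continuous part of $\pi$, relative to $\gamma_X$, is $\ln w+f_\varepsilon$,
where
\[
f_\varepsilon(t)=-\sum_i\rho(\varepsilon_i-x_i\cdot t)+\tfrac12|t-X|^2
+\text{a function of }\varepsilon .
\]
Let $V$ be a standard normal vector independent of everything else, and put
\[
\Xi=(f_\varepsilon-f_{\varepsilon'})(B+\omega V)
+(f_\varepsilon-f_{\varepsilon'})(B-\omega V).
\]
Given $\varepsilon$, each point $B\pm\omega V$ has law $\gamma_X$, and the
corresponding statement holds for $\varepsilon'$. Let $0<y\le1$. By
\eqref{eq:E1} and Markov's inequality, each of the four values of $\ln w+f$
exceeds $y$ in absolute value with probability at most $4\Delta/y$. If none of
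them does, the terms $\ln w$ are finite and cancel. Hence
\begin{equation}\label{eq:Xi}
P(|\Xi|>4y)\le16\Delta/y .
\end{equation}
In the Taylor expansion of $\Xi$ in $\omega$, the odd terms cancel:
\[
\Xi=\Xi_0-\omega^2V^T(A-A')V+\Xi_1,\qquad
|\Xi_1|\le C\omega^4\sum_i(x_i\cdot V)^4,
\]
where $\Xi_0$ depends only on $(\varepsilon,\varepsilon',B)$. Put
$z=\omega^2\sqrt{\cH}$, so that $E|\Xi_1|\le Cz^2$. Given
$(\varepsilon,\varepsilon',B)$, the form $V^T(A-A')V$ has variance
$2\|A-A'\|_F^2$. Lemma~\ref{lem:PZ} and \eqref{eq:AA} therefore give
$P(|\Xi-\Xi_1|\ge c_5z)\ge c_5$, with $c_5\le 1$.

Choose $\omega^2=\omega_0^2/\max(1,\sqrt{\cH})$, so that
$z=\omega_0^2\min(1,\sqrt{\cH})$. If the constant $\omega_0$ is small enough,
Markov's inequality gives $P(|\Xi_1|\ge c_5z/2)\le c_5/2$. Then
$P(|\Xi|\ge c_5z/2)\ge c_5/2$. Taking $y=c_5z/10$ in \eqref{eq:Xi}, we obtain
$\Delta\ge c_5^2z/320$. This proves the first assertion.

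\emph{Step 4: the Lebesgue prior.} Let $a$ be any function of the data, let
$\Delta_a=E\|\ell-\gamma_a\|_{\TV}$, and now put $B=a+bZ$. We have
$E\|A(0)\|_F^2=\cH\Var\psi'(\varepsilon_1)>0$. With Step 1, this gives
$P(\|A(0)\|_F\ge c_6\sqrt{\cH})\ge c_6$. We may suppose that
$\Delta_a\le c_6/2$. The point $t=B+\omega Z_1$ has law $\gamma_a$ given the
data, so \eqref{eq:resample} implies
$P(\|A(t)\|_F\ge c_6\sqrt{\cH})\ge c_6/2$. By \eqref{eq:lev},
$E\|A(t)-A(B)\|_F^2\le C\omega^2\cH$. For $\omega_0$ small, \eqref{eq:AA} thus
holds with $A(B)$ in place of $A-A'$ and a different constant.

Put $f=\ln(\ell/\gamma_a)$ and $\Xi=f(B+\omega V)+f(B-\omega V)$. Then
\eqref{eq:Xi} holds with $\Delta_a$, and
$\Xi=\Xi_0-\omega^2V^TA(B)V+\Xi_1$, where $\Xi_0$ depends only on
$(\varepsilon,B)$ and $\Xi_1$ is bounded as before. The rest of Step 3 applies
without change.
\end{proof}

\end{document}
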